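\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[margin=30mm]{geometry}

\newcommand\PP{\mathbb P}
\renewcommand\O{\mathcal O}
\newcommand\Pos{\mathcal P}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title{Exceptional Divisors on Slope Unstable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panov and Ross proved that an exceptional divisor of arithmetic genus at least two makes a smooth surface slope unstable for some polarisation. We show that, apart from negative sections of rulings, this is the only source of slope instability, except possibly when the largest arithmetic genus of an exceptional divisor is exactly one. We also prove that on every smooth projective surface a destabilising divisor has negative self-intersection. Finally we answer a question of Panov and Ross in the negative, by constructing a slope unstable polarised surface that no exceptional divisor destabilises.
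\end{abstract}

\maketitle

\section{Introduction}

The slope stability of Ross and Thomas \cite{RT06,RT07} is a necessary condition for K-stability, and so for the existence of a K\"ahler metric of constant scalar curvature. For smooth surfaces Panov and Ross \cite{PR} related it to \emph{exceptional} divisors, that is, to effective divisors whose components have negative definite intersection matrix. Put
\[\gamma(X)=\sup\{p_a(D): D\subset X \text{ is exceptional}\},\]
with $\gamma(X)=0$ if there are no such divisors. Their main theorem \cite[Thm.\ 1.1]{PR} says that if $\gamma(X)\ge 2$ then $X$ is slope unstable for some polarisation.

This paper is about the converse. There is one other familiar cause of instability, namely a \emph{negative section}, by which we mean a section of a ruling of $X$ that has negative self-intersection. Our main result is that these two causes account for everything, unless $\gamma(X)=1$.

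\begin{thm}\label{thm:main}
Let $X$ be a smooth projective surface. Suppose either that $\gamma(X)\neq 1$, or that $X$ contains no smooth rational curve of negative self-intersection. Then $X$ is slope unstable for some polarisation if and only if it contains an exceptional divisor of arithmetic genus at least two or a negative section.
\end{thm}

Nothing is assumed about minimality or Kodaira dimension. The condition $\gamma(X)\ne1$ is automatic for every blowup of a ruled surface over a curve of genus at least two. It is also automatic for every blowup of a surface without rational or elliptic curves, such as a Kodaira fibration or a simple abelian surface. Indeed, in these cases a curve has genus at least two unless it is contracted by the ruling or by the blowdown, and contracted divisors have $p_a\le0$.

By Artin's criterion \cite{Artin}, $\gamma(X)=0$ means that contracting curves in $X$ produces only rational singularities. So such a surface, if it has no negative section, is slope semistable for all polarisations. These singularities need not be log canonical, which is the condition relevant to K-stability \cite{Odaka}. Semistability for all polarisations was known for surfaces with numerically trivial canonical class \cite[Thm.\ 8.4]{RT07} and for surfaces with no negative curves \cite[Thms.\ 1.2, 1.3]{PR}; when the latter are of general type, Chen and Cheng \cite{CC} obtain constant scalar curvature metrics in all K\"ahler classes. Rational surfaces were settled by Martinez-Garcia \cite{MG}: all but $\PP^2$ and $\PP^1\times\PP^1$ have a negative section and are slope unstable for some polarisation.

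The first step in the proof is of independent interest. It is shown in \cite[Thm.\ 1.3]{PR} that a divisor with $D^2\ge0$ does not destabilise provided that it is nef, or that $X$ has non-negative Kodaira dimension. Neither proviso is needed.

\begin{thm}\label{thm:negative}
A divisor that destabilises a smooth polarised surface has negative self-intersection.
\end{thm}

Panov and Ross ask whether a divisor that destabilises $(X,L)$ always contains an exceptional divisor that destabilises $(X,L)$ \cite[Question 1.4]{PR}. The answer is no, even if the exceptional divisor is allowed to lie anywhere in $X$.

\begin{thm}\label{thm:example}
There is a minimal surface $X$ of general type and a polarisation $L$ such that $(X,L)$ is slope unstable, but is not destabilised by any exceptional divisor.
\end{thm}

Thus Theorem \ref{thm:main} cannot be proved by passing from a destabilising divisor to an exceptional one that still destabilises. Instead we discard components while keeping track of the arithmetic genus alone. In general this produces an exceptional divisor of genus at least one, and we have not been able to close the remaining gap.

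\begin{question}
Does the equivalence in Theorem \ref{thm:main} hold for every surface with $\gamma(X)=1$?
\end{question}

Section \ref{sec:slope} puts the slope inequality in a convenient form, and Section \ref{sec:ruled} deals with divisors of degree at most one on the fibres of a ruling. Theorems \ref{thm:negative}, \ref{thm:main} and \ref{thm:example} are proved in Sections \ref{sec:negative}, \ref{sec:converse} and \ref{sec:example} respectively.

\subsection*{Terminology}
Surfaces are smooth, complex and projective, and $K=K_X$. A divisor and its numerical class are denoted by the same letter. Divisors are integral unless we say otherwise, and a \emph{subdivisor} of $D$ is a divisor $W$ with $0\le W\le D$. We write
\[\chi(D)=-\tfrac12(K+D).D,\]
so that $\chi(D)=\chi(\O_D)=1-p_a(D)$ for non-zero effective $D$. A \emph{ruling} is a morphism from $X$ to a smooth curve whose general fibre is $\PP^1$; singular fibres are allowed. A $-n$ curve is a smooth rational curve of self-intersection $-n$.

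The \emph{positive cone} $\Pos$ consists of the real classes with non-negative square and non-negative degree on an ample class. It contains the nef classes and the effective classes of non-negative square. By the Hodge index theorem, any two of its elements have non-negative product.

\section{Slope stability}\label{sec:slope}

We refer to \cite{RT06,RT07} for the general theory. We need only divisors, because of the first of the following results.

\begin{thm}[{Panov--Ross \cite[Thms.\ 1.1--1.3]{PR}}]\label{thm:PR}
Let $X$ be a surface.
\begin{enumerate}
\item If $(X,L)$ is slope unstable then some divisor destabilises it.
\item A nef divisor does not destabilise for any polarisation.
\item If $\gamma(X)\ge2$ then $X$ is slope unstable for some polarisation.
\end{enumerate}
\end{thm}

Let $L$ be ample and $D$ be a non-zero effective divisor, and put $A_t=L-tD$. The slopes are
\[\mu=\mu(X,L)=-\frac{K.L}{L^2},\qquad \mu_c(\O_D)=\frac{3(L.D+c\chi(D))}{c(3L.D-cD^2)},\]
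and $D$ \emph{destabilises} if $\mu_c(\O_D)<\mu$ for some $c>0$ such that $A_c$ is nef. Since $3L.D-cD^2=2L.D+A_c.D>0$, this inequality is equivalent to $\Phi_c(D)<0$, where
\begin{equation}\label{eq:Phi}
\Phi_c(D)=L.D+c\chi(D)-c\mu\bigl(L.D-\tfrac13cD^2\bigr).
\end{equation}
Expanding the integrand shows that
\begin{equation}\label{eq:integral}
\Phi_c(D)=\frac1c\int_0^c h(t)\,dt,\qquad h(t)=(K+D).A_t+\mu A_t^2.
\end{equation}
We may multiply $L$ and $c$ by the same positive real number. In particular we can arrange that $c=1$.

The Hodge index theorem will be used in the form
\begin{equation}\label{eq:hodge}
A^2\,(T.P)\le 2(T.A)(P.A)\quad\text{for all }A,T,P\in\Pos.
\end{equation}
This is clear if $A^2=0$. Otherwise it holds because the reflection $2(T.A)A/A^2-T$ of $T$ lies in $\Pos$.

\section{Ruled surfaces}\label{sec:ruled}

In this section $\pi\colon X\to B$ is a ruling, $g$ is the genus of $B$, and $F$ is the class of a fibre. We begin with a fact that is essentially contained in \cite[Sec.\ 5]{RT06}; see also \cite{MG}.

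\begin{prop}\label{prop:section}
A negative section destabilises $X$ for some polarisation.
\end{prop}
\begin{proof}
Let $\sigma$ be a section with $\sigma^2=-e<0$, and let $L=\sigma+sF$ with $s>e$. Then $L$ and $L-\sigma$ are nef, $L^2=2s-e$, and $1-\mu=(2g-2)/(2s-e)$. So
\[\Phi_1(\sigma)=(1-\mu)(s-e)+1-g-\tfrac13\mu e,\]
which tends to $-e/3$ as $s\to\infty$. Take $s$ large and add a small ample class to $L$.
\end{proof}

Choose a birational morphism over $B$ from $X$ to a $\PP^1$-bundle, and let $E_i$ be the total transforms of the exceptional curves of the successive blowups. Then $E_i.E_j=-\delta_{ij}$, and both $E_i$ and $F-E_i$ are effective classes. Let $\xi$ be a real class with $\xi.F=1$, and put $x_i=\xi.E_i$. Then $\xi=\xi_0-\sum x_iE_i$, where $\xi_0$ is pulled back from the bundle, whose canonical class is $-2\xi_0+(2g-2+\xi_0^2)F$. Hence
\begin{equation}\label{eq:ruled}
K+2\xi=(2g-2+\xi^2)F+\sum_i\bigl((1-x_i)^2E_i+x_i^2(F-E_i)\bigr).
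\end{equation}
Intersecting with $\xi$ gives
\begin{equation}\label{eq:Q}
Q(\xi):=(K+\xi).\xi=2g-2+\sum_i x_i(1-x_i).
\end{equation}
If $\xi$ is nef then $0\le x_i\le 1$, so $Q(\xi)\ge 2g-2$. If $\xi$ is integral then $Q(\xi)\le 2g-2$. Applying \eqref{eq:ruled} to $\xi=D/(D.F)$ proves the following.

\begin{lem}\label{lem:psef}
If $D$ is effective, $D^2\ge0$ and $D.F\ge2$, then $K+D-(2g-2)F$ is pseudoeffective.\qed
\end{lem}

The next two lemmas treat divisors with $D.F\le1$. In both we scale so that $L.F=1$, which gives $\mu=1-Q(L)/L^2$. As $g\ge1$ in both, we have $Q(L)\ge0$.

\begin{lem}\label{lem:vertical}
Suppose $g\ge1$, and let $D$ be a non-zero effective divisor with $D.F=0$. Then $\chi(D)>0$ and $D$ does not destabilise.
\end{lem}
\begin{proof}
Suppose first that $D$ is supported on one fibre $F_0$. Let $k$ be the least integer with $D\le kF_0$, and let $z$ be a local coordinate on $B$ at $\pi(F_0)$. Then $1,z,\dots,z^{k-1}$ are linearly independent in $H^0(\O_D)$. Also $H^1(\O_D)=0$, because $R^1\pi_*\O_X=0$. So $\chi(D)\ge k$, while $k\ge A.D$ for any nef $A$ with $A.F=1$. Summing over fibres, we get $\chi(D)>0$ and $\chi(D)\ge A_c.D$ in general.

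Now $D^2\le0$ gives $0<L.D-cD^2/3\le A_c.D$. Since $\mu\le1$, \eqref{eq:Phi} yields $\Phi_c(D)\ge L.D>0$.
\end{proof}

\begin{lem}\label{lem:degreeone}
Suppose $g\ge1$, and let $D$ be an effective divisor with $D.F=1$. Let $\sigma$ be the section contained in $D$. If $D^2\ge0$ or $\sigma^2\ge0$, then $D$ does not destabilise.
\end{lem}
\begin{proof}
The class $2L-L^2F$ lies in $\Pos$ and is positive on the components of fibres. So under either hypothesis
\[s:=2L.D-L^2=(2L-L^2F).D\ge0.\]
Suppose $A_c$ is nef, so that $c\le1$. For $0\le t<c$ put $f=1-t$ and $\xi=A_t/f$. Write $l_i$, $x_i$ and $m_i$ for the intersections of $L$, $\xi$ and $D$ with $E_i$, and put $u_i=x_i-m_i$. Then $l_i,x_i\in[0,1]$ and $m_i\in\mathbb Z$. As $L-D=f(\xi-D)$ is orthogonal to $F$,
\[l_i-m_i=fu_i,\qquad (\xi-D)^2=-\sum u_i^2,\qquad D^2=s+(L-D)^2\ge-f^2\sum u_i^2.\]
The function
\[v(t):=\frac{A_t^2}{1-t}=L^2-st+\frac{t^2}{1-t}(L-D)^2\]
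is non-negative and non-increasing, so $v\le L^2$. We have $K.A_t=fQ(\xi)-v$ and $2D.A_t=v+f(D^2+\sum u_i^2)$. Therefore, by \eqref{eq:Q},
\begin{align*}
h(t)&=(\tfrac12-t)v+f\Bigl(Q(\xi)-\frac{v}{L^2}Q(L)+\tfrac12D^2+\tfrac12\sum u_i^2\Bigr)\\
&\ge(\tfrac12-t)v+f\sum\Bigl(x_i(1-x_i)-l_i(1-l_i)+\tfrac12(1-f^2)u_i^2\Bigr)\\
&=(\tfrac12-t)v+ft\sum(x_i-m_i)\Bigl(1-m_i-\frac{x_i+l_i}2\Bigr).
\end{align*}
In each term of the last sum both factors are non-negative if $m_i\le0$, and both are non-positive if $m_i\ge1$. So $h(t)\ge(\frac12-t)v(t)$. If $c\le\frac12$ this is non-negative, and otherwise its integral is at least $v(\frac12)\int_0^c(\frac12-t)\,dt\ge0$.
\end{proof}

\section{Divisors of non-negative self-intersection}\label{sec:negative}

We now prove Theorem \ref{thm:negative}. When $K+D$ is pseudoeffective it follows from the next inequality, which is used again in Section \ref{sec:converse}. The method of proof, which is to discard components and blow down until the adjoint divisor is nef, comes from \cite[Sec.\ 6]{PR}.

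\begin{lem}\label{lem:adjoint}
Let $D$ be an effective divisor with $D^2\ge0$ such that $K+D$ is pseudoeffective. Then for every nef class $A$,
\[A^2\,\bigl((K+D).D\bigr)\le2\bigl((K+D).A\bigr)(D.A).\]
\end{lem}
\begin{proof}
We use induction on the Picard number, and then on the sum of the coefficients of $D$. We may assume $(K+D).D>0$. If $K+D$ is nef then \eqref{eq:hodge} applies. Otherwise there is an irreducible curve $C$ with $(K+D).C<0$, and necessarily $b:=-C^2>0$. Put $k=K.C$, so that $k\ge b-2$ by adjunction.

If $D.C\ge0$ then $C$ is a $-1$ curve and $D.C=0$. Contract it, and push forward $D$ and $A$. This preserves the hypotheses and the numbers $(K+D).D$ and $D.A$. It does not decrease $A^2$ or increase $(K+D).A$, so induction applies.

If $D.C<0$ then $D'=D-C$ is effective. From $D.C\le-1$ and $D.C\le-k-1\le1-b$ we get
\[D'^2-D^2=-2D.C-b\ge0,\qquad (K+D').D'-(K+D).D\ge k+2-b\ge0.\]
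If $K+D'$ is pseudoeffective, the inequality for $D'$ implies the one for $D$.

Suppose it is not. Then $X$ has negative Kodaira dimension. It is not rational, for otherwise Riemann-Roch would give $h^0(K+D')\ge1-\chi(D')>0$. So $X$ has a ruling with $g\ge1$, and $D'.F\le1$ by Lemma \ref{lem:psef}. Since $\chi(D')<0$, Lemma \ref{lem:vertical} forces $D'.F=1$. Put $T=(2g-2)F$. Then $(K+D').D'\le T.D'$ by \eqref{eq:Q}. Moreover $D.F\ge2$, as $K+D$ is pseudoeffective, so $T.A\le(K+D).A$ by Lemma \ref{lem:psef}. Now apply \eqref{eq:hodge} with $P=D'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Let $D$ be effective with $D^2\ge0$. We show that it does not destabilise.

\medskip\noindent\emph{Case 1:} ($K+D$ is pseudoeffective)

Suppose $A_t$ is nef, with $t\ge0$. Since $L^2-A_t^2\ge2tD.A_t$, Lemma \ref{lem:adjoint} gives
\begin{align*}
L^2h(t)&=\bigl((K+D).A_t\bigr)(L^2-A_t^2)-A_t^2\,(tK.D-D.A_t)\\
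&\ge t\Bigl(2\bigl((K+D).A_t\bigr)(D.A_t)-A_t^2\,(K.D)\Bigr)\ge0,
\end{align*}
and we conclude by \eqref{eq:integral}.

\medskip\noindent\emph{Case 2:} ($K+D$ is not pseudoeffective and $X$ is not rational)

Here $X$ has a ruling with $g\ge1$, and $D.F\le1$ by Lemma \ref{lem:psef}. So Lemmas \ref{lem:vertical} and \ref{lem:degreeone} apply.

\medskip\noindent\emph{Case 3:} ($K+D$ is not pseudoeffective and $X$ is rational)

By Theorem \ref{thm:PR}(2) we may assume $D$ is not nef. Scale so that $c=1$, and put
\[A=L-D,\qquad \chi=\chi(D),\qquad y=L^2-A^2=2L.D-D^2,\qquad w=L.D-\tfrac13D^2=\tfrac12y+\tfrac16D^2.\]
As $A$ is nef, we have $D^2\le L.D\le y\le L^2$. The goal is
\begin{equation}\label{eq:goal}
\mu w\le L.D+\chi.
\end{equation}
Since $h^0(K+D)=0$, Riemann-Roch gives $\chi\ge1$. It also gives $h^0(D)\ge1+D^2+\chi\ge2$.

We claim that \eqref{eq:goal} holds if $X$ has a ruling whose fibre $F$ satisfies
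\begin{equation}\label{eq:goodruling}
L.D\ge L.F+\tfrac13D^2.
\end{equation}
Put $\varphi=L.F$. If $D.F=0$ then $D$ is proportional to $F$ by the Hodge index theorem, so is nef. Hence $\varphi\ge D.F\ge1$. The inequality $Q(L/\varphi)\ge-2$ reads $\mu\le1/\varphi+2\varphi/L^2$. Using $2w\le L^2+D^2/3$ and $\varphi\le L.D\le L^2$, we get $\mu w\le w/\varphi+\varphi+D^2/3$. So
\[L.D+\chi-\mu w\ge\Bigl(1-\frac1\varphi\Bigr)(w-\varphi)+\chi-1\ge0,\]
which proves the claim.

Let $M$ be the moving part of $|D|$, and let $\Gamma$ be a component of a general member of $|M|$. By Bertini's theorem and $H^1(\O_X)=0$, we have $M\sim j\Gamma$ for some $j\ge1$. Also $p_a(\Gamma)\le h^0(K+\Gamma)=0$. So $\Gamma$ is a smooth rational curve with $\Gamma^2\ge0$, and $|\Gamma|$ is base point free with $h^0(\Gamma)=\Gamma^2+2$. If $\Gamma^2>0$ then the general member of $|j\Gamma|$ is irreducible, so $j=1$. There are three possibilities.

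Suppose $\Gamma^2=0$. Then $\Gamma$ is the fibre of a ruling and $j=h^0(D)-1\ge D^2+1$. As before $L.\Gamma\ge1$, so $L.D\ge jL.\Gamma\ge L.\Gamma+D^2$ and \eqref{eq:goodruling} holds.

Suppose $\Gamma^2\ge2$. Then $h^0(K+2\Gamma)\ge\Gamma^2-1>0$, so $K+2D$ is effective. Intersecting it with $L$ and with $A$ gives $\mu L^2\le y+\nu$, where $\nu=\min(D^2,2\chi)\le y$. Thus
\[\mu w\le\Bigl(1+\frac\nu y\Bigr)\Bigl(\frac y2+\frac{D^2}6\Bigr)\le\frac y2+\frac{D^2}3+\chi\le L.D+\chi.\]

Suppose finally $\Gamma^2=1$. Then $h^0(D)=3$, so $D^2\le1$. The system $|\Gamma|$ defines a birational morphism to $\PP^2$, which is not an isomorphism as $D$ is not nef. Write $L=l\Gamma-\sum l_iE_i$, where the $E_i$ are the total transforms of the exceptional curves. The largest of the $l_i$, say $l_1$, is attained at a point of $\PP^2$ itself, and then $F=\Gamma-E_1$ is the fibre of a ruling. If \eqref{eq:goodruling} fails for this ruling, then
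\[l\le L.D<l-l_1+\tfrac13D^2.\]
So $D^2=1$, $l_1<1/3$ and $w<l$. Since $D^2=\Gamma^2=1$ and $D$ is not nef, the Hodge index theorem gives $D.\Gamma\ge2$, whence $l\ge2$. In particular $l_i\le l/3$ for all $i$, so
\[-K.L=3l-\sum l_i\le\frac3l\Bigl(l^2-\sum l_i^2\Bigr).\]
That is, $\mu\le3/l$, and therefore $\mu w<3\le L.D+\chi$.
\end{proof}

\section{Exceptional divisors}\label{sec:converse}

The main part of Theorem \ref{thm:main} is the following statement, which has no hypothesis on $\gamma(X)$.

\begin{thm}\label{thm:subdivisor}
Suppose $X$ has non-negative Kodaira dimension and $D$ destabilises $(X,L)$. Then $D$ has a subdivisor $D'$ of arithmetic genus at least two such that
\begin{enumerate}
\item the sum of any one or two components of $D'$ is exceptional, and
\item $D'$ contains an exceptional divisor of arithmetic genus at least one.
\end{enumerate}
\end{thm}

Instability gives a lower bound for the genus of $D$. We shall show that this bound is large enough to survive the removal of all nef subdivisors and of all pairs of components that are not exceptional.

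For the moment let $X$ be any surface, and let $D$ be a destabilising divisor with $K+D$ pseudoeffective. Scale so that $c=1$, and put
\[A=L-D,\qquad H=L-\tfrac12D,\qquad \lambda=\frac{2(K+D).H}{H^2}\ge0,\qquad \rho(W)=K.W-W^2-2A.W.\]
Here $A$ is nef and $H$ is ample. Note that
\begin{equation}\label{eq:rhosum}
\rho(W+W')=\rho(W)+\rho(W')-2W.W'.
\end{equation}

\begin{lem}\label{lem:cost}
Let $W$ be a subdivisor of $D$.
\begin{enumerate}
\item If $\rho(W)\le\lambda L.D$ then $\chi(D-W)<0$.
\item If $W^2\ge0$, $D.W\ge0$ and $K+W$ is pseudoeffective, then $\rho(W)\le\lambda L.W$.
\end{enumerate}
\end{lem}
\begin{proof}
By Theorem \ref{thm:negative} we have $D^2<0$. So $\int_0^1A_t^2\,dt=H^2+D^2/12$ lies between $0$ and $H^2$. By \eqref{eq:integral},
\[0>\Phi_1(D)=(K+D).H+\mu\bigl(H^2+\tfrac1{12}D^2\bigr),\]
whence $-2\mu>\lambda$. Substituting in \eqref{eq:Phi} gives $-2\chi(D)-2L.D>\lambda L.D$. Part (1) now follows from the identity
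\[-2\chi(D)-2L.D=-2\chi(D-W)-2L.(D-W)+\rho(W).\]
For (2), Lemma \ref{lem:adjoint} and $(K+W).H\le(K+D).H$ give
\[\rho(W)\le(K+W).W\le\lambda H.W\le\lambda L.W.\qedhere\]
\end{proof}

Call two distinct irreducible curves $C,C'$ of negative self-intersection \emph{linked} if $C+C'$ is not exceptional, that is, if $(C.C')^2\ge C^2C'^2$.

\begin{lem}\label{lem:star}
Suppose $X$ has non-negative Kodaira dimension. Let $G=\sum_{j=0}^nd_jC_j$ be a subdivisor of $D$ with components $C_0,\dots,C_n$, where $b_j=-C_j^2>0$. Assume that for each $j\ge1$ the curve $C_j$ is linked to $C_0$, and that
\[e_j:=C_j.C_0\ge2,\qquad b_jd_j^2\le b_0d_0^2.\]
Then $G$ has a subdivisor $W$ such that $G-W$ is a multiple of $C_0$ and $\rho(W)\le\lambda L.G$.
\end{lem}
\begin{proof}
If $n=0$ take $W=0$. Otherwise define a $\mathbb Q$-divisor
\[P=pC_0+\sum_{j\ge1}d_jC_j,\qquad p=\min\Bigl(d_0,\ \frac1{b_0}\sum_{j\ge1}e_jd_j\Bigr).\]
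Clearly $P.C_0\ge0$. For $j\ge1$ the hypotheses give $e_jd_0\ge b_jd_j$ and $e_j^2d_j/b_0\ge b_jd_j$, so $P.C_j\ge e_jp-b_jd_j\ge0$. Thus $P$ is nef.

We first show that
\begin{equation}\label{eq:KP}
K.P\le\lambda L.G.
\end{equation}
Let $S=\sum_{j\ge0} C_j$. Then $(K+S).C_j\ge-2+(S-C_j).C_j\ge0$ for all $j\ge0$. As $K$ is pseudoeffective, any curve on which $K+S$ is negative is therefore a $-1$ curve disjoint from $S$. Contracting such curves successively, we can write $K+S=T+N$, with $T$ nef and $N$ effective and disjoint from $S$. Then $T.H\le(K+D).H$, so by \eqref{eq:hodge}
\[K.P\le(K+S).P=T.P\le\lambda H.P\le\lambda L.P\le\lambda L.G.\]

It remains to round $P$. Put $\theta=p-\lfloor p\rfloor$. If $\theta=0$ take $W=P$. Otherwise $P.C_0=0$, and $b_0\theta$ is an integer less than $b_0$. Let $k=K.C_0$. If $b_0\theta\le k$, take $W=P-\theta C_0$, for which
\[\rho(W)\le K.W-W^2=K.P-P^2+\theta(b_0\theta-k)\le K.P.\]
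If $b_0\theta>k$, then $k\ge b_0-2$ forces $k=b_0-2$ and $b_0\theta=b_0-1$. In this case take $W=P+C_0/b_0$, which is a subdivisor of $G$. The integer $W^2=P^2-1/b_0$ is greater than $-1$, so $W^2\ge0$. If $D.W\ge0$ then Lemma \ref{lem:cost}(2) applies. If $D.W\le-1$ then $A.W\ge1$, so
\[\rho(W)\le K.P+k/b_0-2\le K.P.\]
With \eqref{eq:KP} this proves the lemma.
\end{proof}

The next proof borrows two devices. The use of a largest nef subdivisor follows Bauer's construction of the Zariski decomposition \cite{Bauer}, and the analysis of the divisor $Z$ is Laufer's argument for minimally elliptic cycles \cite{Laufer}.

\begin{proof}[Proof of Theorem \ref{thm:subdivisor}]
The coefficientwise maximum of two effective nef divisors is nef. So $D$ has a largest nef subdivisor $M$, possibly zero, and $\rho(M)\le\lambda L.M$ by Lemma \ref{lem:cost}(2). The divisor $D-M$ has no non-zero nef subdivisor, so its components have negative self-intersection. Moreover linked components have intersection number at least two, since otherwise both would have self-intersection $-1$ and their sum would be nef.

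Give a component $C$ of multiplicity $d$ in $D-M$ the weight $-d^2C^2$. Choose a component of largest weight and call it a \emph{centre}. Let $G_1$ be the part of $D-M$ supported on this centre and the components linked to it. Repeat with $D-M-G_1$, and so on. We obtain $D-M=\sum G_\alpha$, where the $G_\alpha$ have no common components, each satisfies the hypotheses of Lemma \ref{lem:star}, and no two centres are linked. Let $W_\alpha\le G_\alpha$ be given by that lemma, and set $W^0=M+\sum W_\alpha$. Distinct summands of $W^0$ meet non-negatively, so $\rho(W^0)\le\lambda L.D$ by \eqref{eq:rhosum}.

Now let $W$ be maximal among the divisors with $W^0\le W\le D$ and $\rho(W)\le\lambda L.D$, and put $D'=D-W$. By Lemma \ref{lem:cost}(1) we have $p_a(D')\ge2$. The components of $D'$ are centres, so (1) holds.

To prove (2) we may assume that every component $C$ of $D'$ is a smooth rational curve. By maximality $\rho(W+C)>\rho(W)$, so $2W.C<\rho(C)\le K.C-C^2=2K.C+2$. Hence
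\begin{equation}\label{eq:maximal}
W.C\le K.C\quad\text{for every component $C$ of $D'$}.
\end{equation}
Let $Z$ be a minimal non-zero subdivisor of $D'$ with $\chi(Z)\le0$. We claim that $Z$ is exceptional.

Suppose not. Then by (1) it has at least three components. For each component $C$, minimality gives $\chi(Z-C)\ge1$, so
\[(K+Z).C=\chi(Z-C)-1-\chi(Z)\ge-\chi(Z)\ge0.\]
Summing with multiplicities, $-2\chi(Z)\ge-3\chi(Z)$. Therefore $\chi(Z)=0$, and $(K+Z).C=0$ for every component $C$ of $Z$.

Since $Z$ is not exceptional, there is a non-zero effective nef $\mathbb R$-divisor $P$ supported on $Z$ (take a non-negative eigenvector for the largest eigenvalue of the intersection matrix). The numbers $K.P$ and $Z.P$ are non-negative and have sum zero, so both vanish. By \eqref{eq:maximal}, $0\le W.P\le K.P=0$. So $W.C=K.C=-Z.C$ for every component $C$ of $P$.

Let $Y$ be the part of $Z+W$ supported on the components of $P$. As $(Z+W).P=0$ and $P$ is nef, the other components of $Z+W$ are disjoint from $Y$. So $Y.C=(Z+W).C=0$ for every component $C$ of $Y$. Thus $Y$ is a nef subdivisor of $D$, and hence $Y\le M\le W$. This is absurd, since $Y$ has strictly larger coefficients than $W$ along the support of $P$.
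\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
One direction is Theorem \ref{thm:PR}(3) together with Proposition \ref{prop:section}. For the other, suppose that $\gamma(X)\le1$, that there is no negative section, and that $(X,L)$ is slope unstable. By Theorem \ref{thm:PR}(1) some divisor $D$ destabilises, and by Theorem \ref{thm:negative} there is a curve of negative self-intersection in $X$. Every rational surface other than $\PP^2$ and $\PP^1\times\PP^1$ has a negative section, so $X$ is not rational.

Suppose first $\gamma(X)=0$. By Theorem \ref{thm:subdivisor}(2), $X$ has a ruling with $g\ge1$. Curves not contained in fibres have positive genus, so they have non-negative self-intersection and are nef. By Lemmas \ref{lem:vertical} and \ref{lem:degreeone} we have $D.F\ge2$. Let $M$ be the part of $D$ not contained in fibres. Then $M$ is nef and $K+M$ is pseudoeffective by Lemma \ref{lem:psef}. So Lemma \ref{lem:cost} gives $\chi(D-M)<0$, contradicting Lemma \ref{lem:vertical}.

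Suppose next that $X$ has no smooth rational curve of negative self-intersection. If $X$ is ruled then it is a $\PP^1$-bundle, on which any curve of negative self-intersection is a section \cite[V.2.20, V.2.21]{Hartshorne}. So $X$ has non-negative Kodaira dimension. Let $D'$ be given by Theorem \ref{thm:subdivisor}. Each of its components has arithmetic genus one. They cannot be pairwise disjoint, as $\chi(dC)=-\frac12d(d-1)C^2\ge0$ for such a curve $C$, whereas $\chi(D')<0$. So two of them meet, and their sum is an exceptional divisor of arithmetic genus at least two. This contradicts $\gamma(X)\le1$.
\end{proof}

\section{Instability without destabilising exceptional divisors}\label{sec:example}

In this section we prove Theorem \ref{thm:example}. The polarisation will almost contract a connected configuration of rational curves, which supports no divisor of positive genus. The destabilising divisor consists of this configuration and one further curve, and no component of it can be dropped.

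We use a theorem of Winters \cite{Winters}. Let $\bigcup C_i$ be a connected nodal complex projective curve with smooth components, and let $m_i$ be positive integers such that $m_i$ divides $\sum_{j\ne i}m_j\,\#(C_i\cap C_j)$ for each $i$. Then there is a proper morphism from a smooth algebraic surface to a smooth curve with a fibre $\sum m_iC_i$ of this type (that is, with the given genera, multiplicities and incidences).

Take rational curves $E$ and $C$ of multiplicities $10$ and $20$. Join them by twenty disjoint chains, each consisting of nine rational curves whose multiplicities are $11,12,\dots,19$, starting from $E$. The divisibility condition holds, so this configuration is a fibre $F$. The curves in the chains are $-2$ curves, and
\[E^2=-22,\qquad C^2=-19,\qquad K.F=10\cdot20+20\cdot17=540.\]
The fibre is connected and not multiple, so the general fibre is connected, of genus $271$. Compactify the family and make a base change, unramified over the image of $F$, to a curve of genus at least two. Then resolve singularities and contract $-1$ curves in fibres. We obtain a minimal surface $X$ of general type having $F$ as a fibre.

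Let $D$ be the reduced divisor underlying $F$. Then $D.E=-2$ and $D.C=1$, and $D$ has degree zero on the curves in the chains. So
\[D^2=-1,\qquad K.D=37,\qquad\chi(D)=-18.\]
Put $\Gamma=D-C$. This is a tree of smooth rational curves, and it has non-positive degree on each of its components. So it is its own fundamental cycle, and by \cite[Thm.\ 3]{Artin} every non-zero effective divisor $Z$ supported on $\Gamma$ has $\chi(Z)\ge1$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\Gamma^+$ be the union of $\Gamma$ and the finitely many $-2$ curves of $X$. It lies in fibres and contains no whole fibre, so it is exceptional. Define $\mathbb Q$-divisors $B$ supported on $\Gamma$, and $\Delta$ supported on $\Gamma^+$, by
\[B.C_i=-K.C_i\quad(C_i\subset\Gamma),\qquad\Delta.C_i=-1\quad(C_i\subset\Gamma^+).\]
Both are effective, because they have non-positive degree on every component of an exceptional divisor containing their support. Set
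\[H_\varepsilon=K+B-\varepsilon\Delta,\qquad L=H_\varepsilon+nF.\]
We choose first a small rational $\varepsilon>0$, and then a large integer $n$. The constants implied by $O(\cdot)$ below depend only on $X$.

We have $H_\varepsilon.C_i=\varepsilon$ for $C_i\subset\Gamma^+$. Also $H_\varepsilon.F=540$, so $H_\varepsilon.C=27+O(\varepsilon)$. On any other irreducible curve in a fibre, $H_\varepsilon$ has degree at least $1-O(\varepsilon)$. Thus $H_\varepsilon$ and $H_\varepsilon-12D$ are relatively ample, and so $L$ and $L-12D$ are ample for large $n$. Next,
\[-\mu=\frac{K.H_\varepsilon+540n}{H_\varepsilon^2+1080n}\]
tends to $1/2$ as $n\to\infty$. Since $H_0^2=K.H_0\ge K^2>0$, we have $2K.H_\varepsilon>H_\varepsilon^2$, and so $-\mu>1/2$. As $L.D=27+O(\varepsilon)$,
\[\lim_{n\to\infty}\Phi_{12}(D)=27-12\cdot18+6(27+4)+O(\varepsilon)=-3+O(\varepsilon).\]
Hence $D$ destabilises $(X,L)$.

Suppose that an exceptional divisor $Z$ destabilises. We may assume $Z$ is connected \cite[Prop.\ 4.25]{RT07}. Choose $c$ such that $A=L-cZ$ is nef and $\Phi_c(Z)<0$. Since $Z^2<0$ and $-2\mu>1$, \eqref{eq:Phi} gives
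\begin{equation}\label{eq:last}
0>2L.Z+c(L-K).Z\ge2L.Z+B.(cZ)-\varepsilon\Delta.(cZ).
\end{equation}
Here $\varepsilon\Delta.(cZ)\le\varepsilon\Delta.L=O(\varepsilon^2)$. We rule out each position of $Z$ in turn.

If $Z$ is not contained in a fibre then $L.Z\ge n-n_0$, where $n_0$ is chosen so that $H_\varepsilon+n_0F$ is nef. Fix $\beta$ with $B\le\beta F$. Then
\[B.(cZ)\ge-B.A\ge-\beta F.A\ge-540\beta.\]
This contradicts \eqref{eq:last} once $n$ is large, independently of $Z$ and $c$.

If $Z$ lies in a fibre other than $F$ then $B.Z=0$ and $L.Z\ge\varepsilon$, which contradicts \eqref{eq:last} for small $\varepsilon$.

If $Z$ is supported on $\Gamma$ then $\chi(Z)>0$, so every term of \eqref{eq:Phi} is positive.

The remaining possibility is that $Z$ lies in $F$ and contains $C$. Being exceptional, it then omits some component of $\Gamma$. For each $C_i\subset\Gamma$ we have $cZ.C_i\le L.C_i=\varepsilon$. So if $C_i$ has coefficient $z$ in $cZ$, each curve adjacent to it has coefficient at most $22z+\varepsilon$. Since $\Gamma$ is connected and meets $C$, we can start from the omitted component and deduce that all coefficients of $cZ$ are $O(\varepsilon)$. But $L.Z\ge L.C=27+O(\varepsilon)$, and again \eqref{eq:last} fails.
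\end{proof}

\begin{rmk}
This example is consistent with Theorem \ref{thm:main}. Deleting from $D$ one curve adjacent to $C$ leaves an exceptional divisor of arithmetic genus $18$. So $\gamma(X)\ge2$, although exceptional divisors destabilise only for polarisations other than $L$.
\end{rmk}

\end{document}
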